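# A short proof of existence and uniqueness for the ∞(x)-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindqvist and Lukkari proved that the Dirichlet problem for the ∞-Laplacian with a $C^1$ variable exponent has a unique viscosity solution, and that its gradient is bounded. We give a short, self-contained proof. Comparison follows by maximizing a perturbation of $(u-v)\max\{|\nabla u|^{p(x)},|\nabla v|^{p(x)}\}$ and taking one small step from the maximum point. The proof needs no auxiliary equations, variational approximation, doubling of variables or theorem on sums.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded domain, $p\in C^1(\Omega)\cap W^{1,\infty}(\Omega)$, and $p>1$. These are the hypotheses of [LL]. Put $p_-=\inf p$, $p_+=\sup p$ and $b=\nabla\ln p$. The field $b$ is bounded and continuous. We consider the equation

$$
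\mathcal Au:=\Delta_\infty u+|\nabla u|^2\ln|\nabla u|\,\langle\nabla u,b\rangle=0,
\qquad \Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle, \tag{1}
$$

where the logarithmic term is $0$ when $\nabla u=0$. We prove the main theorem of [LL] and the accompanying comparison principle.

**Theorem A.** *Let $f:\partial\Omega\to\mathbb R$ be $L$-Lipschitz. There is a unique viscosity solution $u\in C(\overline\Omega)$ of (1) with $u=f$ on $\partial\Omega$. Moreover, $u\in W^{1,\infty}(\Omega)$ and*

$$
\|\nabla u\|_{L^\infty(\Omega)}\le\max\{L^{p_+/p_-},\,L^{p_-/p_+}\}. \tag{2}
$$

Thus, for the given exponent, the bound depends only on $L$.

**Theorem B.** *Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of (1) in $\Omega$, respectively upper and lower semicontinuous on $\overline\Omega$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.*

### Previous proofs

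For constant $p$, uniqueness is Jensen's theorem [J]. Other proofs appear in [BB, ACJ, CGW, PSSW]. The simplest one I know is that of Armstrong and Smart [AS]. They use comparison with Euclidean cones to pass to an exact finite difference inequality. This does not apply directly to (1), since for variable $p$ a Euclidean cone is generally not a solution.

For variable $p$, Lindqvist and Lukkari [LL] follow Jensen's method, in four steps:

1. They solve (1) and two auxiliary equations with gradient constraints, as limits of minimizers in $W^{1,kp(x)}$ when $k\to\infty$.
2. They show by an energy estimate that the three solutions are close.
3. They deform an auxiliary solution into a strict supersolution.
4. They double the variables and apply the theorem on sums [CIL].

The stability results of Lindgren and Lindqvist [LiL] and the recent generalization by Ruan [R] use the same scheme.

A second route is due to Miao, Wang and Zhou [MWZ], who extend [AS] and [ACJS] to absolute minimizers for a large class of Hamiltonians $H(x,\xi)$. They use intrinsic distances, convexity of Hamilton–Jacobi flows and a patching lemma. Their conclusion for viscosity solutions relies on a theorem of Yu [Y] and assumes $H\in C^2$, so it does not cover $p\in C^1$.

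### What is new

The theorems are those of [LL]. The contribution is the proof, and chiefly the comparison argument of Section 4. To my knowledge that argument is new even for constant $p$.

For a smooth function with nonzero gradient,

$$
\langle\nabla u,\nabla(|\nabla u|^{p})\rangle=p\,|\nabla u|^{p-2}\mathcal Au .
$$

So $|\nabla u|^p$ does not decrease when one moves up the gradient of a smooth subsolution. Section 3 proves an infinitesimal version of this for viscosity subsolutions, using an explicit test function.

The usual obstacle to comparison is that the gradients may vanish at a maximum of $u-v$. We maximize instead the product of $u-v$ with the larger of $|\nabla u|^p$ and $|\nabla v|^p$. At a positive maximum, the larger gradient is automatically nonzero. After a small perturbation of the product, one step along the steeper function gives a contradiction.

The remaining ingredients adapt known ideas. Lemma 2 is a form of the increasing slope estimate originating with Crandall, Evans and Gariepy [CEG]. That estimate, and its use to prove minimality as in Section 6, also appear in [ACJ, ACJS, MWZ]. The shape of the function maximized in Section 4 comes from Bernstein's method for gradient estimates. Steepest ascent steps are used in the discrete comparison arguments of [LG, AS]. Existence is by Ishii's version of Perron's method [I]. No result from these papers is assumed below.

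## 2. Preliminaries

An upper semicontinuous $u:\Omega\to[-\infty,\infty)$ is a (viscosity) *subsolution* if $\mathcal A\varphi(x_0)\ge0$ whenever $\varphi$ is $C^2$ near $x_0$ and $u-\varphi$ has a finite local maximum at $x_0$. Since $\mathcal A(-\varphi)=-\mathcal A\varphi$, a function $v$ is a *supersolution* exactly when $-v$ is a subsolution. A *solution* is both.

Adding $|x-x_0|^4$ to $\varphi$ makes the maximum strict without changing $\mathcal A\varphi(x_0)$. One can then add a constant and glue $\varphi$, by a cutoff, to a smooth function lying above $u$. Hence this definition is equivalent to the one in [LL], which uses strict global touching.

The following facts are immediate from the definition:

- A $C^2$ function with $\mathcal A\varphi\ge0$ is a subsolution. In particular, constants are solutions.
- Subsolutions are preserved by adding constants and by taking the maximum of two.
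- **(M)** Let $u$ be a subsolution, let $V\Subset\Omega$ be open, and let $\varphi\in C(\overline V)\cap C^2(V)$ satisfy $\mathcal A\varphi<0$ in $V$. If $u\le\varphi$ on $\partial V$, then $u\le\varphi$ in $V$.

We need a radial barrier. Fix $\beta>\sup|b|$, and for $A>0$ put

$$
\psi(r)=\int_0^r\exp(Ae^{-\beta t})\,dt .
$$

Then $1<\psi'\le e^A$ and $\psi''=-\beta\psi'\ln\psi'$. For $y\in\mathbb R^n$ and $x\in\Omega\setminus\{y\}$, it follows that

$$
\mathcal A[\psi(|\cdot-y|)](x)=(\psi')^3\ln\psi'\,\Big(\Big\langle\frac{x-y}{|x-y|},b(x)\Big\rangle-\beta\Big)<0. \tag{3}
$$

As $A\to\infty$, we have $\psi'\to\infty$ uniformly on bounded intervals.

**Lemma 1.** *For each $M$, the subsolutions with $|u|\le M$ are locally Lipschitz in $\Omega$, with local constants independent of $u$.*

*Proof.* Let $B(x_0,3R)\Subset\Omega$, and choose $A$ with $\psi(2R)\ge2M$. For $y\in B(x_0,R)$, we have $u\le u(y)+\psi(|\cdot-y|)$ on the boundary of $B(y,2R)\setminus\{y\}$. By (3) and (M), the same holds inside. Hence $u(x)-u(y)\le e^A|x-y|$ for all $x,y\in B(x_0,R)$. ∎

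For a locally Lipschitz function $u$ on $\Omega$, define

$$
\ell_u(x)=\lim_{r\downarrow0}\operatorname{Lip}\big(u;B(x,r)\big),
\qquad \sigma_u(x)=\ell_u(x)^{p(x)} .
$$

Both functions are finite and upper semicontinuous. Also $\ell_{-u}=\ell_u$, and

$$
|u(x)-u(x_0)|\le\ell_u(x_0)\,|x-x_0|+o(|x-x_0|)\qquad\text{as }x\to x_0. \tag{4}
$$

## 3. One step uphill

**Lemma 2.** *Let $u$ be a bounded subsolution, and let $x_0\in\Omega$ satisfy $\ell_u(x_0)>0$. There are points $x_k\to x_0$, with $r_k=|x_k-x_0|>0$, such that*

$$
u(x_k)\ge u(x_0)+\ell_u(x_0)\,r_k-o(r_k),
\qquad
\sigma_u(x_k)\ge\sigma_u(x_0)-o(r_k).
$$

*Proof.* Translate so that $x_0=0$, and put

$$
s=\ell_u(0),\qquad a(x)=s^{p(0)/p(x)},\qquad q=\nabla a(0)=-(s\ln s)\,b(0).
$$

Thus $a(x)^{p(x)}=\sigma_u(0)$ for all $x$. Fix $\delta\in(0,1]$ and consider the perturbed cones

$$
\varphi_t(x)=t|x|+Q(x),\qquad Q(x)=\tfrac12|x|\big(\langle q,x\rangle-\delta|x|\big).
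$$

*Step 1: near the vertex, these cones are strict supersolutions.* Write $\nu=x/|x|$. The function $Q$ is smooth away from $0$ and positively homogeneous of degree two. Therefore

$$
\nabla Q=O(|x|),\qquad D^2Q=O(1),\qquad \langle D^2Q\,\nu,\nu\rangle=\langle q,\nu\rangle-\delta .
$$

We have $\nabla\varphi_t=t\nu+\nabla Q$ and $D^2\varphi_t=tP/|x|+D^2Q$, where $P$ is the orthogonal projection onto $\nu^\perp$. Uniformly for $t$ near $s$, this gives

$$
\Delta_\infty\varphi_t
=\frac{t\,|P\nabla Q|^2}{|x|}+\langle D^2Q\,\nabla\varphi_t,\nabla\varphi_t\rangle
=t^2\big(\langle q,\nu\rangle-\delta\big)+O(|x|).
$$

Since $b$ is continuous, as $(x,y,t)\to(0,0,s)$ with $x\ne0$ we obtain

$$
\mathcal A[\varphi_t(\cdot-y)](y+x)
=s^2\big(\langle q,\nu\rangle-\delta\big)+s^3\ln s\,\langle\nu,b(0)\rangle+o(1)
=-\delta s^2+o(1).
$$

Choose $0<r<\min\{\delta,s\}$, with $B(0,2r)\Subset\Omega$, so that this quantity is negative whenever $0<|x|<r$, $|y|<r$ and $|t-s|<r$.

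*Step 2: some $z$ with $|z|=r$ satisfies $u(z)\ge u(0)+\varphi_s(z)$.* Suppose not. By continuity and compactness, there is $t\in(s-r,s)$ such that

$$
u(y+z)\le u(y)+\varphi_t(z)
$$

for all $|z|=r$ and all $y$ near $0$. The inequality also holds at $z=0$. By Step 1 and (M), applied in $B(y,r)\setminus\{y\}$, it holds for all $|z|\le r$. Since $\varphi_t(z)=t|z|+O(|z|^2)$, we get $\ell_u(0)\le t<s$, a contradiction.

*Step 3: choice of the points.* By Step 2, the maximum of $u-\varphi_s$ on the segment $[0,z]$ is attained at some $x\neq0$. Hence

$$
u(x)-u(\theta x)\ge\varphi_s(x)-\varphi_s(\theta x)\qquad(0\le\theta<1).
$$

First take $\theta=0$. Then divide by $(1-\theta)|x|$ and let $\theta\uparrow1$. This gives, respectively,

$$
u(x)\ge u(0)+s|x|-\tfrac12(|q|+1)|x|^2,
\qquad
\ell_u(x)\ge s+\langle q,x\rangle-\delta|x| .
$$

Let $x_k$ be the point obtained for $\delta=1/k$, so that $0<r_k<1/k$. The first inequality gives the first assertion. The second gives $\ell_u(x_k)\ge a(x_k)-o(r_k)$, because $a(0)=s$ and $\nabla a(0)=q$. Since $s>0$, raising this to the power $p(x_k)$ yields $\sigma_u(x_k)\ge\sigma_u(0)-o(r_k)$. ∎

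## 4. Comparison: proof of Theorem B

The functions $u_1=u$ and $u_2=-v$ are subsolutions, and $u_1+u_2\le0$ on $\partial\Omega$. We must prove the same inequality in $\Omega$.

Choose $M>0$ with $u_1,u_2\le M$. Replacing each $u_i$ by $\max\{u_i,-M\}$ preserves the hypotheses, so we may assume $|u_i|\le M$. By Lemma 1, both functions are locally Lipschitz in $\Omega$. Write $\ell_i=\ell_{u_i}$ and $\sigma_i=\sigma_{u_i}$.

Suppose that for some $\varepsilon>0$ the function

$$
w=u_1+u_2-\varepsilon
$$

is positive somewhere. The set $C=\{w\ge0\}$ is a compact subset of $\Omega$. Put

$$
m=\max_{i=1,2}\,\max_C\,w\sigma_i,\qquad \Lambda=\max_{i=1,2}\,\max_C\,\sigma_i .
$$

Then $m>0$. Otherwise $\ell_1=\ell_2=0$ on the open set $\{w>0\}$, so $w$ is locally constant there. The set of maximum points of $w$ would then be nonempty, open and compact, which is impossible in $\mathbb R^n$.

Fix $K>2\Lambda/m$ and put $h(t)=\frac m2e^{K(t-M)}$. Then $h'=Kh$ and $0<h(u_i)\le m/2$. Maximize the upper semicontinuous functions

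$$
G_i=w\,\sigma_i+h(u_i)
$$

jointly over $i\in\{1,2\}$ and $x\in C$. By symmetry, we may assume that the maximum is attained for $i=1$, at a point $x_0$. From now on, functions written without an argument are evaluated at $x_0$, and $h_0=h(u_1(x_0))$.

Since $G_1\ge m$, we have $w\sigma_1\ge m/2$. Hence

$$
\ell_1>0,\qquad w\ge\frac m{2\Lambda}>\frac1K . \tag{5}
$$

Since $G_2\le G_1$, we have $\sigma_2/\sigma_1\le1+h_0/(w\sigma_1)$. As $p\ge1$, the ratio $\ell_2/\ell_1=(\sigma_2/\sigma_1)^{1/p}$ obeys the same bound. That is,

$$
\sigma_1(\ell_1-\ell_2)\ge-\frac{h_0\ell_1}{w}. \tag{6}
$$

Take the points $x_k$ given by Lemma 2 for $u_1$ at $x_0$. They lie in $C$ for large $k$, because $w(x_0)>0$. By that lemma, and by (4) for $u_2$,

$$
\begin{aligned}
w(x_k)&\ge w+(\ell_1-\ell_2)\,r_k-o(r_k),\\
\sigma_1(x_k)&\ge\sigma_1-o(r_k),\\
h(u_1(x_k))&\ge h_0+Kh_0\ell_1\,r_k-o(r_k).
\end{aligned}
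$$

Multiply the first two inequalities, whose right sides are positive for large $k$, and add the third. Using (6), we obtain

$$
\begin{aligned}
G_1(x_k)-G_1(x_0)
&\ge\big[\sigma_1(\ell_1-\ell_2)+Kh_0\ell_1\big]r_k-o(r_k)\\
&\ge h_0\ell_1\Big(K-\frac1w\Big)r_k-o(r_k).
\end{aligned}
$$

By (5), this is positive for large $k$, contradicting maximality. ∎

This proves Theorem B, and with it the uniqueness in Theorem A.

## 5. Existence

Choose $A$ so that $\psi(r)\ge Lr$ for $0\le r\le\operatorname{diam}\Omega$. Define

$$
\underline u(x)=\max_{y\in\partial\Omega}\big(f(y)-\psi(|x-y|)\big),
\qquad
\overline u(x)=\min_{y\in\partial\Omega}\big(f(y)+\psi(|x-y|)\big).
$$

Both functions are continuous on $\overline\Omega$ and equal $f$ on $\partial\Omega$. A test function touching $\underline u$ from above also touches one of the functions $f(y)-\psi(|\cdot-y|)$ from above. So $\underline u$ is a subsolution by (3). Likewise $\overline u$ is a supersolution, and $\underline u\le\overline u$ by Theorem B.

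Let $\mathcal S$ be the set of subsolutions $v\in C(\overline\Omega)$ with $\underline u\le v\le\overline u$, and put $u=\sup_{v\in\mathcal S}v$. By Lemma 1, $u$ is locally Lipschitz in $\Omega$. Since $\underline u\le u\le\overline u$, it is continuous on $\overline\Omega$ and equals $f$ on $\partial\Omega$.

*The function $u$ is a subsolution.* Suppose $u-\varphi$ has a strict maximum over a closed ball $B\subset\Omega$ at its centre $x_0$. Choose $v_k\in\mathcal S$ with $v_k(x_0)\to u(x_0)$, and let $y_k$ maximize $v_k-\varphi$ over $B$. Then

$$
(u-\varphi)(y_k)\ge(v_k-\varphi)(y_k)\ge(v_k-\varphi)(x_0)\to(u-\varphi)(x_0).
$$

Hence $y_k\to x_0$, and $\mathcal A\varphi(x_0)=\lim\mathcal A\varphi(y_k)\ge0$.

*The function $u$ is a supersolution.* Otherwise there are a closed ball $B\subset\Omega$ with centre $x_0$ and a $C^2$ function $\varphi$ such that

$$
\varphi(x_0)=u(x_0),\qquad \varphi<u\ \text{ on }\partial B,\qquad \mathcal A\varphi>0\ \text{ in }B.
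$$

Choose $\varepsilon>0$ with $\varphi+\varepsilon<u$ on $\partial B$. Let $v=\max\{u,\varphi+\varepsilon\}$ in $B$ and $v=u$ elsewhere. Then $v$ is a continuous subsolution with boundary values $f$, so $v\le\overline u$ by Theorem B. Thus $v\in\mathcal S$ and $v(x_0)>u(x_0)$, a contradiction. ∎

## 6. The gradient bound

Let $u$ be the solution, and let $F(x)=\min_{y\in\partial\Omega}(f(y)+L|x-y|)$. This is an $L$-Lipschitz extension of $f$. We claim that

$$
\sigma_u\le\lambda:=\sup_\Omega\sigma_F\qquad\text{in }\Omega. \tag{7}
$$

Suppose that $\sigma_u(y)>\lambda$ for some $y\in\Omega$. Replacing $(u,F)$ by $(-u,-F)$ if necessary, assume $u(y)\ge F(y)$. Choose $\eta>0$ with $\eta\,(\max u-\min u)<\sigma_u(y)-\lambda$, and put

$$
g=\sigma_u+\eta u,\qquad E=\partial\Omega\cup\{x\in\Omega:\ g(x)\ge g(y)\}.
$$

The set $E$ is compact, and $\sigma_u>\lambda$ on $E\cap\Omega$. The function $u-F$ vanishes on $\partial\Omega$ and is nonnegative at $y\in E$. It therefore attains its maximum over $E$ at some $x_0\in\Omega$. At this point $\sigma_u>\lambda\ge\sigma_F$, so $\ell_u(x_0)>\ell_F(x_0)\ge0$.

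By Lemma 2 and (4), there are points $x_k\to x_0$ with

$$
\begin{aligned}
g(x_k)-g(x_0)&\ge\eta\,\ell_u(x_0)\,r_k-o(r_k),\\
(u-F)(x_k)-(u-F)(x_0)&\ge\big(\ell_u(x_0)-\ell_F(x_0)\big)r_k-o(r_k).
\end{aligned}
$$

For large $k$, both right sides are positive. So $x_k\in E$, and $u-F$ is larger at $x_k$ than at $x_0$. This contradiction proves (7).

Finally, $\ell_F\le L$ gives $\lambda\le\max\{L^{p_+},L^{p_-}\}$. Almost everywhere in $\Omega$, therefore,

$$
|\nabla u(x)|\le\ell_u(x)\le\lambda^{1/p(x)}\le\max\{L^{p_+/p_-},L^{p_-/p_+}\}.
$$

Since $u$ is bounded and locally Lipschitz, it belongs to $W^{1,\infty}(\Omega)$ and satisfies (2). This completes the proof of Theorem A. ∎

**Remark.** The proof of (7) works for every extension $F\in C(\overline\Omega)$ of $f$ that is locally Lipschitz in $\Omega$. Since $p$ is continuous, $\sup_\Omega\sigma_F=\operatorname{ess\,sup}_\Omega|\nabla F|^{p(x)}$. Hence $u$ minimizes this quantity among all such extensions. This is the min–max problem from which (1) was derived in [LL].
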